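\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\makeatletter
\providecommand{\theHALG@line}{\thealgorithm.\arabic{ALG@line}}
\makeatother
\setlist{itemsep=3pt,topsep=5pt}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pull}{\textnormal{\textsc{Pull}}}
\newcommand{\Push}{\textnormal{\textsc{Push}}}

\title{A Polynomial-Time Algorithm for\\ EFX Allocations of Chores with Factor Below Three}
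\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate envy-freeness up to any chore (EFX) for indivisible chores with additive disutilities. A $2$-EFX allocation always exists, but the best factor known in polynomial time is $3+\eps$, due independently to \citet{Mur26} and \citet{QFLLC26}. We show that three is not the limit: a $2.9999$-EFX allocation can be computed deterministically in time polynomial in the input length.

The proof has two parts. The first is a merging procedure that completes a suitable partial allocation even when up to $n$ expensive chores have no designated recipient, where $n$ is the number of agents. The second is a local search over agent weights. In each round it either finds such a partial allocation or increases an earning-restricted potential by a constant. Its main device is to let the prices against which an agent's envy is measured lag behind the prices that decide where chores go. Whether factor $2$ is attainable in polynomial time remains open.
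\end{abstract}

\section{Introduction}\label{sec:intro}

How should indivisible tasks be shared among people who disagree about how unpleasant they are? We study this question for $n$ agents and $m$ \textit{chores}. Each agent $i$ has an \textit{additive} disutility function $d_i$, and every chore must be assigned.

An allocation is \textit{envy-free} if nobody would rather have another agent's bundle \citep{Foley67}. This is too much to ask of indivisible items, and a standard substitute is \textit{envy-freeness up to any chore} (EFX), the analogue of a notion for goods due to \citet{CKMPSW19}. Even EFX can be unattainable for additive chores \citep{HT26}, so one relaxes it by a factor $\lambda\ge1$. An allocation $X$ is $\lambda$-EFX if $d_i(X_i\setminus\{j\})\le\lambda\, d_i(X_h)$ for all agents $i,h$ and all $j\in X_i$.

\citet{ZW24} achieved a factor $O(n^2)$ in polynomial time. \citet{GMQ25} introduced \textit{earning-restricted} (ER) equilibria and used them to prove that factor $4$ is always attainable. \citet{GM26} lowered this to $2$, starting from an allocation whose existence \citet{Mah26} proved by a fixed-point argument. Neither proof gives an efficient algorithm for general $n$. Recently, \citet{Mur26} and \citet{QFLLC26} independently computed $(3+\eps)$-EFX allocations in time polynomial in the input length and $1/\eps$. To our knowledge, this is the best polynomial-time guarantee to date.

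The factor three has the same origin in both algorithms. They compute an approximate ER equilibrium in which, after scaling, every agent earns about two and no chore pays more than one. Rounding can move an agent's earning by one chore in either direction, so bundles of price one and three can occur together. \citet{QFLLC26} show that three is asymptotically tight for their algorithm. We go below this value.

\begin{theorem}\label{thm:main}
For every instance with nonnegative rational additive disutilities, a $2.9999$-EFX allocation can be computed deterministically in time polynomial in the input length.
\end{theorem}

The numerical gain is small, and we do not reach the factor $2$ known to be attainable. The content of \cref{thm:main} is that the polynomial-time factor is below three by a constant independent of $n$ and $m$. The proof has two parts, which we outline next.

\paragraph{Completing a Partial Allocation.}
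The chore-swap framework of \citet{GM26} sets aside chores whose price is above a threshold. It needs a separate, lightly loaded recipient for each of them. If recipients are scarce, \citet{Mur26} raises the threshold, which returns some of these chores to their owners and can restore a bundle of price three.

We keep the threshold fixed and allow up to $n$ more chores to be set aside than there are recipients. We call the resulting structure a \textit{seed}. To complete a seed, we regard bundles and set-aside chores alike as blocks, and let agents merge the blocks they find cheapest. If this stalls, then every agent holds a block whose price is well above the threshold. That slack, combined with a matching argument, always permits a further merge.

\paragraph{Searching over Agent Weights.}
To find a seed, we run a local search on a potential function of the agent weights. It is a version of the ER objective of \citet{Mur26}. However, we do not stop at an approximate equilibrium. Whenever an attempt to build a seed fails, we use the failure to increase the potential, possibly by a step that is not infinitesimal.

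We first try to bring every bundle up to price one. If this fails, then either a cut improves the potential, or the instance has a special shape: after setting aside chores of price close to one or more, almost all of the remaining load fits within about one unit per agent. The few overloaded agents can then pass chores to the many lightly loaded ones as we raise their weights.

Done directly, this last process can lose potential. We therefore let an agent's weight grow by about $12\%$ before her fairness constraint is tightened. The delay allows her to carry a bundle of higher price while her weight rises, which turns the loss into a gain. Each agent pays a one-time cost to build up her delay, and we charge this cost to the load she had to absorb first. The process thus either ends quickly with a seed or improves the potential.

\subsection{Related Work}\label{sec:related}

\paragraph{\normalfont\textit{Special cases and lower bounds.}}
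Exact EFX allocations can be found efficiently when $m\le2n$ \citep{KMS23,GMQ25}. Factor $2$ is achievable in polynomial time for three agents \citep{AADM24}, and a factor below $2$ for bivalued disutilities \citep{LWZ25}. In the other direction, \citet{QFLLC26} give an additive instance in which no allocation beats $11/10$.

\paragraph{\normalfont\textit{Fair and efficient allocations.}}
The $2$-EFX theorem starts from a price-supported allocation that is envy-free up to one chore. Such an allocation can be computed in polynomial time for constant $n$ \citep{Mah26}. A recent preprint reports that computing fair and efficient allocations of chores is PPAD-complete \citep{PPAD26}. Our allocations carry no efficiency guarantee.

\paragraph{\normalfont\textit{Ideas we borrow.}}
Capped prices come from \citet{GMQ25}. Our potential expresses the objective of \citet{Mur26} in terms of weights, and raising the weights on one side of a cut and then renormalizing is also the basic step of \citet{QFLLC26}. The first stage of our completion procedure is a form of the chore swaps of \citet{GMQ25} and \citet{GM26}, and the terms \textit{deficient} and \textit{eligible} follow \citet{Mur26}. Merging two cheapest blocks is reminiscent of \citet{Huf52}. Our two reallocation subroutines adapt the alternating-path transfers of \citet{BKV18} and the push--relabel method of \citet{GT88}. All statements that we use are proved here.

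\paragraph{Organization of the Paper.}
\Cref{sec:prelim} sets up notation and the potential. \Cref{sec:complete} turns a seed into an allocation, and \cref{sec:seed} computes a seed. \Cref{app:routines} proves the guarantees of the two subroutines.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper,
\[
 \lambda=2.9999,\qquad e=1.99989,\qquad \theta=0.98,\qquad \kappa=10^{-6}.
\]
The number $e$ is the average earning of an agent; the exponential function is written $\exp$.

\paragraph{Problem instance.}
Let $N$ be the set of $n\ge2$ agents and $M$ the set of $m$ chores. Chore $j$ has rational disutility $d_{ij}$ for agent $i$, and $d_i(S)=\sum_{j\in S}d_{ij}$. An allocation $X=(X_i)_{i\in N}$ is a partition of $M$. For $S\subseteq N$, we write $X_S=\bigcup_{i\in S}X_i$.

We may assume that all disutilities are positive. Otherwise, scale them to integers and replace each zero by $10^{-5}/m$. A $\lambda$-EFX allocation of the new instance satisfies $d_i(X_i\setminus\{j\})\le\lambda d_i(X_h)+3\cdot10^{-5}$ in the integer instance. Both $d_i(X_i\setminus\{j\})$ and $\lambda d_i(X_h)$ are multiples of $10^{-4}$, so the additive term can be dropped. After scaling again, we assume $1\le d_{ij}\le K$ for all $i,j$, where $\log K$ is polynomial in the input length.

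\paragraph{Weights and prices.}
Given positive \textit{weights} $v=(v_i)_{i\in N}$, the \textit{cost} of a set $S$ to agent $i$ is $v_id_i(S)$. The \textit{price} of chore $j$ is
\[
 p^v_j=\min_{i\in N}v_id_{ij}.
\]
Prices are extended additively to sets, and the cost of a set to any agent is at least its price. Whether an allocation is $\lambda$-EFX does not depend on the weights, so we may check it using costs.

\subsection{The Potential Function}\label{sec:potential}

In this subsection, assume $m>2n$. Let $f(z)=z$ for $z\le1$ and $f(z)=1+\ln z$ for $z\ge1$. The function $f$ is increasing and concave, while $s\mapsto f(\exp s)$ is convex with derivative $\min\{\exp s,1\}$. Define
\begin{equation}\label{eq:potential}
 \Psi(v)=\min_{\rho>0}\Big\{\sum_{j\in M}f(\rho p^v_j)-e\sum_{i\in N}\ln(\rho v_i)\Big\}.
\end{equation}
The expression in braces is convex in $\ln\rho$, with derivative $\sum_j\min\{\rho p^v_j,1\}-en$. Since $m>en$, this derivative has a unique zero. For rational $v$, the zero is rational and can be found by sorting the prices. We call $v$ \textit{normalized} if the zero is $\rho=1$. Scaling all weights by a common factor does not change $\Psi$.

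For normalized $v$, we write $p=p^v$ and call $q_j=\min\{p_j,1\}$ the \textit{capped price} of $j$. Thus $q(M)=en$. A chore is \textit{large} if $p_j\ge1$.

\begin{lemma}[Range of the potential]\label{lem:range}
We have $\Psi(1,\ldots,1)\ge0$, and $\Psi(v)\le m+2n\ln K$ for all $v$.
\end{lemma}
\begin{proof}
For unit weights, all prices are at least one. The expression in \eqref{eq:potential} is then at least $-en\ln\rho\ge0$ for $\rho\le1$, and at least $(m-en)\ln\rho\ge0$ for $\rho\ge1$. For the upper bound, let $\bar v$ be the geometric mean of the weights and take $\rho=1/(K\bar v)$. Then $\rho p^v_j\le1$ for all $j$, so the expression is at most $m+en\ln K$.
\end{proof}

To measure second-order changes, define for $\alpha,z>0$
\[
 g(\alpha,z)=f(\alpha z)-f(z)-\min\{z,1\}\ln\alpha,
 \qquad h(\alpha)=\alpha-1-\ln\alpha.
\]
By convexity, $g\ge0$. If $z\le1$ and $\alpha z\le1$, then $g(\alpha,z)=z\,h(\alpha)$.

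\begin{lemma}[Raising weights]\label{lem:raise}
Let $v$ be normalized.
\begin{enumerate}[label=(\alph*)]
\item If $w_i\ge v_i$ for all $i$, then
\[
 \Psi(w)-\Psi(v)=\min_{0<\rho\le1}\sum_{j\in M}\big[f(\rho p^w_j)-f(\rho p_j)+g(\rho,p_j)\big]-e\sum_{i\in N}\ln\frac{w_i}{v_i}.
\]
\item Let $x>1$, $S\subseteq N$ and $J\subseteq M$ satisfy $v_id_{ij}\ge xp_j$ for all $i\notin S$ and $j\in J$. If $w$ is obtained from $v$ by multiplying the weights in $S$ by $x$, then
\[
 \Psi(w)-\Psi(v)\ge\big(q(J)-e|S|\big)\ln x+\min_{1/x\le\rho\le1}\Big\{\sum_{j\in J}g(\rho x,p_j)+\sum_{j\notin J}g(\rho,p_j)\Big\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p^w\ge p$, the minimizer in the definition of $\Psi(w)$ is at most one. Also, $q(M)=en$ gives
\[
 \sum_jf(\rho p_j)-en\ln\rho=\sum_jf(p_j)+\sum_jg(\rho,p_j).
\]
This proves (a). In (b), we have $p^w\le xp$, so the minimizer is at least $1/x$. For $j\in J$, we have $p^w_j=xp_j$, and the bracket in (a) equals $g(\rho x,p_j)+q_j\ln x$. For $j\notin J$, the bracket is at least $g(\rho,p_j)$.
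\end{proof}

\section{Completing a Partial Allocation}\label{sec:complete}

This section shows that the following structure suffices for \cref{thm:main}.

\begin{definition}[Seed]\label{def:seed}
A \textit{seed} $(u,t,P,R)$ consists of weights $u$, a threshold $t>0$, and a partition of $M$ into a \textit{pool} $P$ and possibly empty \textit{residual bundles} $R_1,\ldots,R_n$. Write $\pi=p^u$ and $c_i=u_id_i$, and let
\[
 D=\{i:\pi(R_i)<t\},\qquad A=\{i:c_i(R_i)\le1.73\,t\}
\]
be the sets of \textit{deficient} and \textit{eligible} agents. We require that
\begin{enumerate}[label=(\roman*)]
\item $\pi_j\ge t$ for every $j\in P$;
\item $c_i(R_i)\le\lambda t$ and $c_i(R_i)\le1.15\,\pi(R_i)$ for every $i\in N$;
\item $|D|\le|P|\le|A|+n$.
\end{enumerate}
\end{definition}

Condition (ii) implies $D\subseteq A$. The analogous step in \citet{Mur26} needs $|P|\le|A|$; the extra $n$ in (iii) is the new feature.

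\begin{theorem}\label{thm:complete}
A $\lambda$-EFX allocation can be computed from a seed in polynomial time.
\end{theorem}

\subsection{Certified Partitions}

Fix a seed. A partition of $M$ into \textit{blocks} is \textit{certified} if some blocks have \textit{owners}, no agent owns two blocks, and the following hold:
\begin{itemize}
\item every block has price at least $t$;
\item every block without an owner is a single chore;
\item if agent $i$ owns $B$, then $c_i(B)\le\lambda c_i(B')$ for every block $B'$.
\end{itemize}
An agent who owns no block is \textit{free}. A certified partition with exactly $n$ blocks yields a $\lambda$-EFX allocation: owners keep their blocks, and each free agent receives one of the remaining singletons.

Our operations only enlarge or merge blocks. Hence they never violate the inequalities of an owner whose own block is unchanged.

\begin{lemma}[The initial partition]\label{lem:initial}
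We can compute a certified partition with $n+k_0$ blocks, where $0\le k_0\le n$. In it, the block of each owner $i$ has one of two forms:
\begin{enumerate}[label=(\Roman*)]
\item it is $R_i$;
\item it is $R_i\cup B_i^0$, where $i\in A$, $\pi(B_i^0)\ge t$, and $c_i(B_i^0)\le c_i(B')$ for every block $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $H$ with $D\subseteq H\subseteq A$ and $|H|=\min\{|P|,|A|\}$. Begin with one unowned block for each pool chore, and the block $R_i$, owned by $i$, for each $i\notin H$. These blocks have price at least $t$, and each owner's cost is at most $\lambda t$. Their number is $n+k_0$, where $k_0=|P|-|H|\in[0,n]$.

Now process the agents of $H$ in any order. Agent $i$ selects a block $B_i^0$ of least cost to her, adds $R_i$ to it, and becomes its owner. Its previous owner, if any, becomes free. Since $c_i(B_i^0)\ge t$, the enlarged block costs her at most $1.73\,t+c_i(B_i^0)\le\lambda c_i(B_i^0)$, which gives her inequalities. The number of blocks does not change. At the end, the blocks cover $M$.
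\end{proof}

\subsection{Merging Blocks}

A \textit{merge} replaces two blocks by their union and gives the union an owner. Any other owner of the two blocks becomes free. We call a block of the initial partition \textit{original} until it takes part in a merge. The inequality in (II) persists under merges.

\begin{lemma}[A merge is always available]\label{lem:merge}
Suppose a certified partition arises from the initial one by $k<k_0$ merges. In polynomial time, we can perform one or more further merges and obtain a certified partition with at least $n$ blocks.
\end{lemma}
\begin{proof}
There are two easy cases. If some agent is free, she merges her two cheapest blocks and owns the result. It costs her at most twice as much as any other block.

Otherwise, every agent $i$ owns a block $B_i$. Let $\mu_i\ge t$ be her least cost for a block other than $B_i$. If $c_i(B_i)\le(\lambda-1)\mu_i$ for some $i$, then she merges $B_i$ with a block of cost $\mu_i$ and owns the result. We may therefore assume
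\begin{equation}\label{eq:stalled}
 c_i(B_i)>(\lambda-1)\mu_i\qquad(i\in N).
\end{equation}

\paragraph{Owned blocks are expensive.}
We claim that $\pi(B_i)\ge1.739\,t$ for every $i$. A block created by a merge has price at least $2t$. An original block of form (I) has price at least $(\lambda-1)t/1.15>1.739\,t$, by \eqref{eq:stalled} and \cref{def:seed}(ii). For form (II), we have $c_i(B_i^0)\le\mu_i$, so \eqref{eq:stalled} gives $c_i(R_i)>(\lambda-2)\mu_i\ge(\lambda-2)t$. The price of the block is then at least $t+(\lambda-2)t/1.15>1.739\,t$.

\paragraph{Owners of original blocks have room.}
Let $I$ be the set of agents who own an original block. For $i\in I$, let $r_i=\min_{i'\ne i}c_i(B_{i'})\ge1.739\,t$. Then
\begin{equation}\label{eq:room}
 c_i(B_i)\le(\lambda-1)r_i\qquad(i\in I).
\end{equation}
For form (I), this follows from $\lambda\le(\lambda-1)\cdot1.739$. For form (II), it follows from $c_i(R_i)\le1.73\,t\le(\lambda-2)r_i$ and $c_i(B_i^0)\le r_i$.

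\paragraph{A matching step.}
Let $U$ be the set of unowned chores. Each merge creates one block, so
\[
 |I|\ge n-k\ge k_0-k=|U|\ge1.
\]
Join $i\in I$ to $j\in U$ if $c_i(\{j\})<r_i$. By \eqref{eq:stalled} and \eqref{eq:room}, we have $\mu_i<r_i$, so every agent in $I$ has a neighbor.

Take a maximum matching. Let $Z$ be the set of agents reachable by alternating paths from unmatched chores. Every agent in $Z$ is matched. If no chore is unmatched, then $Z$ is empty; otherwise $|Z|<|U|\le|I|$. In either case, $I\setminus Z$ is nonempty. By the definition of $Z$, every neighbor of an agent in $I\setminus Z$ is matched to an agent in $I\setminus Z$.

Let each matched agent in $I\setminus Z$ merge her matched chore into her block. At least one agent does so. Such an agent $i$ now has cost at most $\lambda r_i$, by \eqref{eq:room}. All her neighbors have been absorbed, so every other block costs her at least $r_i$. The partition is thus certified, and it still has $n$ owned blocks.
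\end{proof}

\begin{proof}[\bf Proof of \cref{thm:complete}]
Apply \cref{lem:initial}, and then apply \cref{lem:merge} until $n$ blocks remain. This takes at most $k_0\le n$ applications.
\end{proof}

\section{Computing a Seed}\label{sec:seed}

We now assume $m>2n$ and describe one round of the local search.

\begin{theorem}\label{thm:round}
Given normalized rational weights $v$, \cref{alg:round} runs in polynomial time and returns either a seed or weights $w$ with $\Psi(w)\ge\Psi(v)+10^{-12}$.
\end{theorem}

Throughout this section, $p$, $q$ and the term \textit{large} refer to the input weights $v$.

\subsection{Two Reallocation Procedures}

The first procedure moves chores toward light bundles. Call chore $j$ \textit{admissible} for agent $i$ if $j$ is large or $v_id_{ij}\le p_j/\theta$.

\begin{lemma}[\Pull]\label{lem:pull}
Let $\tau\in(0,1]$, and let $X^0$ be an allocation in which every chore is admissible for its holder. In polynomial time, $\Pull(X^0,\tau)$ computes an allocation $X$ with the same property and a possibly empty set $C\subseteq N$ such that:
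\begin{enumerate}[label=(\alph*)]
\item $q(X_i)\ge\min\{\tau,q(X^0_i)\}$ for all $i$, and $q(X_i)\ge\tau$ for $i\notin C$;
\item for each $i\in C$, either $q(X_i)<\tau$, or $q(X_i\setminus\{b_i\})<\tau$ for some $b_i\in X_i$;
\item no chore held outside $C$ is admissible for an agent in $C$.
\end{enumerate}
\end{lemma}

In particular, $q(X_i)<\tau+1$ for $i\in C$, and each agent in $C$ holds at most one large chore. If $C\ne\emptyset$, then all large chores are held in $C$.

The second procedure moves chores away from heavy bundles. For weights $w$, call $j$ \textit{tight} for $i$ if $w_id_{ij}\le(1+\kappa)p^w_j$. Given bundles $R_i$ and bounds $U_i$, call $i$ \textit{overloaded} if $w_id_i(R_i)>U_i$.

\begin{lemma}[\Push]\label{lem:push}
Let $R_1,\ldots,R_n$ be disjoint bundles of chores with $p^w_j\le y$. The procedure $\Push$ runs in polynomial time. It only moves chores from currently overloaded agents to agents for whom they are tight. It ends either with no overloaded agent, or with a nonempty \textit{blocked} set $S\subseteq N$ such that:
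\begin{enumerate}[label=(\alph*)]
\item every chore in $R_S$ is tight for its holder, and is not tight for any agent outside $S$;
\item $p^w(R_i)>U_i/(1+\kappa)-y$ for every $i\in S$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in \cref{app:routines}.

\subsection{One Round of the Search}

\Cref{alg:round} first tries to give every agent capped price $\theta$, and then capped price one. If only the first attempt succeeds, it \textit{trims} the allocation as follows. Every large chore goes to the pool $P$. Then, as long as an agent's bundle has price above $1.15$ and contains a chore of price at least $\theta$, one such chore goes to $P$. Let $R_i$ be what remains of $X_i$, and define the \textit{excess}
\[
 E=\sum_{i\in N}\max\{0,\ p(R_i)-1.15\}.
\]

\begin{algorithm}[t]
\caption{One round of the local search}\label{alg:round}
\textbf{Input:} Normalized weights $v$\\
\textbf{Output:} A seed, or weights with larger potential
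\begin{algorithmic}[1]
\State Give each chore $j$ to an agent with $v_id_{ij}=p_j$; call this allocation $X$
\State $(X,C)\gets\Pull(X,\theta)$
\If{$C\ne\emptyset$} \Return $v$ with the weights outside $C$ multiplied by $1/\theta$\label{line:first}
\EndIf
\State $(X,C)\gets\Pull(X,1)$
\If{$C=\emptyset$}\label{line:full}
\State Let $P$ be the set of large chores, and $R_i\gets X_i\setminus P$ for all $i$
\State Run \Push\ on $R$ with weights $v$ and bounds $U_i=\lambda$
\If{no agent is overloaded} \Return the seed $(v,1,P,R)$
\EndIf
\State \Return $v$ with the weights in the blocked set multiplied by $1+\kappa$
\EndIf
\State Trim $X$ to obtain $P$, $R$ and $E$
\If{$q(X_C)\le1.99|C|$ or $E\ge0.012n$}
\State \Return $v$ with the weights outside $C$ multiplied by $1/\theta$\label{line:second}
\EndIf
\State \Return the output of \cref{alg:delay}\label{line:delay}
\end{algorithmic}
\end{algorithm}

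\begin{lemma}[All bundles reach price one]\label{lem:full}
If the condition in Line~\ref{line:full} holds, the algorithm returns a seed or increases $\Psi$ by at least $10^{-12}$.
\end{lemma}
\begin{proof}
The chores in the residual bundles have price below one. Suppose \Push\ finds a blocked set $S$. By \cref{lem:push}(b), each $i\in S$ has
\[
 q(R_i)=p(R_i)>\frac{\lambda}{1+\kappa}-1\ge1.999897=e+7\cdot10^{-6}.
\]
By \cref{lem:push}(a), we can apply \cref{lem:raise}(b) with $J=R_S$ and $x=1+\kappa$. The increase is at least $7\cdot10^{-6}\ln(1+\kappa)>10^{-12}$.

Suppose instead that no agent is overloaded. Every residual chore costs its holder at most $1/\theta$ times its price, so conditions (i) and (ii) of \cref{def:seed} hold. Before \Push, each deficient agent had a large chore in $X_i$. An agent who gives away a chore retains price more than $\theta(\lambda-1/\theta)>1$, so \Push\ creates no deficient agent. Hence $|D|\le|P|$. Finally, each agent outside $A$ has residual price more than $1.73\,\theta>1$. Therefore $|P|+(n-|A|)\le q(M)<2n$, which completes (iii).
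\end{proof}

\begin{lemma}[Improving cuts]\label{lem:cut}
If the algorithm returns in Line~\ref{line:first} or Line~\ref{line:second}, it increases $\Psi$ by at least $10^{-7}$. If it reaches Line~\ref{line:delay}, then $E<0.012n$ and $|P|\le1.89n$.
\end{lemma}
\begin{proof}
Let $O=N\setminus C$ and $z=\ln(1/\theta)\in[0.02,0.021]$. By \cref{lem:pull}(c), we can apply \cref{lem:raise}(b) with $S=O$, $J=X_O$ and $x=1/\theta$. Since $q(M)=en$, multiplying the weights in $O$ by $1/\theta$ increases $\Psi$ by at least
\begin{equation}\label{eq:cut}
 \big(e|C|-q(X_C)\big)z+\min_{0\le s\le z}\Big\{\sum_{j\in X_O}g(\exp s,p_j)+\sum_{j\in X_C}g(\exp(s-z),p_j)\Big\}.
\end{equation}
If $q(X_C)\le1.99|C|$, this is at least $(e-1.99)z>10^{-7}$. This case includes Line~\ref{line:first}, where $q(X_i)<1.98$ for all $i\in C$. From now on, consider the allocation after the second call to \Pull, and assume $q(X_C)>1.99|C|$.

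\paragraph{The effect of trimming.}
Each $i\in C$ contributes at most one chore to $P$. Indeed, if she holds a large chore, the rest of her bundle has price below one. If she does not, then $p(X_i)<2$, and removing one chore of price at least $\theta$ leaves less than $1.15$.

Each $i\in O$ holds no large chore and has $p(X_i)\ge1$. Trimming leaves her price more than $0.15$. Since $q(X_O)<2|O|+0.01|C|$, we obtain
\[
 |P|\le|C|+\frac{1.85|O|+0.01|C|}{0.98}\le1.89n.
\]

\paragraph{Large excess gives a gain.}
It remains to bound \eqref{eq:cut} when $E\ge0.012n$. Let $k$ be the number of agents in $C$ with $p(R_i)>1.15$. Such an agent contributed nothing to $P$ and holds no chore of price at least $\theta$. Hence $q(X_i)<1+\theta$ for her, and her excess is below one. All other agents in $C$ have $q(X_i)<2$. Thus
\[
 e|C|-q(X_C)\ge0.02k-0.00011|C|.
\]
Let $B$ be the total price of the chores in $X_O$ with price below $\theta$. An agent in $O$ with positive excess retains only such chores, so $E\le k+B$. With $b=\min\{B/n,\,0.012\}$, this gives $k/n+b\ge0.012$.

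We now bound the minimum in \eqref{eq:cut}. The chores counted by $B$ contribute $B\,h(\exp s)\ge b|C|s^2/2$. The chores of $X_C$ that are not large have total price at least $q(X_C)-|C|\ge0.99|C|$. Moreover, $h(\exp(-\sigma))\ge\sigma^2/2-\sigma^3/6\ge0.99\,\sigma^2/2$ for $0\le\sigma\le z$. So the minimum is at least
\[
 \frac{|C|}{2}\min_s\big\{bs^2+0.98(z-s)^2\big\}
 =\frac{|C|}{2}\cdot\frac{0.98\,b}{0.98+b}\,z^2\ge0.0098\,b\,z|C|.
\]
Using $k\ge k|C|/n$, we conclude that \eqref{eq:cut} is at least
\[
 z|C|\big(0.02\,k/n+0.0098\,b-0.00011\big)\ge0.02\,(0.0098\cdot0.012-0.00011)>10^{-7}.\qedhere
\]
\end{proof}

\subsection{Raising Weights with a Delay}\label{sec:delay}

We are left with the case of Line~\ref{line:delay}. Here we know that:
\begin{itemize}
\item $q(X_i)\ge\theta$ for all $i$, by \cref{lem:pull}(a);
\item there are at most $n$ large chores, since $C\ne\emptyset$;
\item $E<0.012n$ and $|P|\le1.89n$, by \cref{lem:cut}.
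\end{itemize}
We aim for a seed with threshold $\theta$.

\Cref{alg:delay} raises weights $w\ge v$ to move chores away from overloaded agents. Envy, however, is measured with different weights $u$. Let $x=1.1/\theta<1.1225$, and define the \textit{delay} $\ell_i$ and the weight $u_i$ by
\[
 \ell_i=\min\{x,\ w_i/v_i\},\qquad u_i=w_i/\ell_i=\max\{v_i,\ w_i/x\}.
\]
Thus $u_i$ starts to grow only once $w_i$ has grown by the factor $x$. The bound $u_id_i(R_i)\le\lambda\theta$ required of a seed becomes $w_id_i(R_i)\le\lambda\theta\ell_i$.

We call the chores in $R_N$ \textit{active}. An active chore is \textit{retired} to the pool when its price $p^w_j$ reaches $1.1$. The counter $W$ records the total increase in the prices of chores while they are active.

\begin{algorithm}[t]
\caption{Raising weights with a delay}\label{alg:delay}
\textbf{Input:} The weights $v$, pool $P$ and bundles $R$ in Line~\ref{line:delay} of \cref{alg:round}\\
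\textbf{Output:} A seed, or weights with larger potential
\begin{algorithmic}[1]
\State $w\gets v$; $W\gets0$
\While{$W<0.025n$}
\State Run \Push\ on $R$ with weights $w$ and bounds $U_i=\lambda\theta\ell_i$
\If{no agent is overloaded} \Return the seed $(u,\theta,P,R)$
\EndIf
\State \textit{Raise} every agent $i$ in the blocked set: $w_i\gets(1+\kappa)w_i$; update $\ell_i$ and $u_i$
\State Add to $W$ the resulting increase in $p^w(R_N)$
\State Move every active chore with $p^w_j\ge1.1$ to $P$
\EndWhile
\State \Return $w$
\end{algorithmic}
\end{algorithm}

For the analysis, let the \textit{account} $a_i$ be $p^w(R_i)$ plus the prices, at the time of retirement, of the chores retired from $R_i$. Let $a_i^0$ be its initial value, and define the \textit{surplus} $s_i=a_i-\min\{a_i^0,1.15\}$. Moving and retiring chores preserve $\sum_ia_i$, so
\begin{equation}\label{eq:surplus}
 \sum_{i\in N}s_i=E+W.
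\end{equation}
We also write $r(\ell)=2.9398\,\ell-1.1$, so that $r(\ell)\le\lambda\theta\ell/(1+\kappa)-1.1$.

\begin{lemma}[Invariants]\label{lem:invariants}
The following hold throughout \cref{alg:delay}.
\begin{enumerate}[label=(\alph*)]
\item If $j\in R_i$, then $w_id_{ij}\le p^w_j/\theta$.
\item Once agent $i$ has given away a chore in \Push, $a_i>1.78$. Consequently, $s_i\ge0$ for all $i$.
\item When agent $i$ is raised from delay $\ell$, the price of $R_i$ grows by more than $\kappa\,r(\ell)$. From then on, $a_i>r(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Prices never decrease, and every active chore has price below $1.1$ whenever \Push\ is called. By \cref{lem:push}(a), raising the blocked set $S$ multiplies both the price of each chore in $R_S$ and its holder's cost by exactly $1+\kappa$. So the ratio of holder's cost to price never increases while a chore stays with its holder. This ratio is at most $1/\theta$ initially, and at most $1+\kappa\le1/\theta$ after a move. This proves (a).

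An account decreases only when its agent gives away a chore. She is overloaded at that moment, so by (a) she retains price more than $\theta(\lambda\theta-1.1/\theta)>1.78$. This proves (b).

When $i$ is raised from delay $\ell$, \cref{lem:push}(b) gives $p^w(R_i)>r(\ell)$, which proves the first part of (c). At that time all her chores are tight for her. They remain so, and she only receives tight chores. Her delay does not decrease. Hence, whenever she later gives away a chore, she retains price more than $\lambda\theta\ell/(1+\kappa)-1.1\ge r(\ell)$.
\end{proof}

Each iteration that raises agents increases $W$ by more than $\kappa$. There are therefore $O(n)$ iterations.

\begin{lemma}[Early termination gives a seed]\label{lem:early}
If \cref{alg:delay} returns $(u,\theta,P,R)$, then this is a seed.
\end{lemma}
\begin{proof}
Let $\pi=p^u$. Since $u\ge v$ and $u\ge w/x$, we have $\pi\ge p$ and $\pi\ge p^w/x$. Chores pooled by trimming have $p_j\ge\theta$, and retired chores have $p^w_j\ge1.1=x\theta$. This gives condition (i) of \cref{def:seed}.

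No agent is overloaded, so $u_id_i(R_i)\le\lambda\theta$. By \cref{lem:invariants}(a),
\[
 u_id_i(R_i)\le w_id_i(R_i)\le\frac{p^w(R_i)}{\theta}\le\frac{x}{\theta}\,\pi(R_i)\le1.15\,\pi(R_i).
\]
This gives (ii).

Consider an agent $i$ from whose bundle no chore went to the pool, either by trimming or by retirement. If she never gave away a chore, then $\pi(R_i)\ge p(X_i)\ge\theta$. Otherwise, $\pi(R_i)\ge a_i/x>1.78/x>\theta$. Thus every deficient agent contributed a chore to the pool, and $|D|\le|P|$.

For the other inequality in (iii), let $k_i$ be the number of chores retired from $R_i$. Let $\chi_i=1$ if $i\notin A$, and $\chi_i=0$ otherwise. We claim that
\begin{equation}\label{eq:count}
 k_i+\chi_i\le2s_i.
\end{equation}
An agent outside $A$ has $p^w(R_i)>1.73\,\theta^2>1.66$. Hence $s_i\ge1.1k_i+1.66\chi_i-1.15$, which implies \eqref{eq:count} if $\chi_i=1$ or $k_i\ge2$. The case $k_i=\chi_i=0$ follows from $s_i\ge0$.

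Now let $k_i=1$ and $\chi_i=0$. If $i$ was raised or gave away a chore, then $a_i>1.78$ by \cref{lem:invariants}, so $s_i>0.63$. Otherwise, each chore of her initial residual bundle still costs her less than $1/\theta<1.1$. None of these chores was retired, so her retired chore is an additional one and $s_i\ge1.1$. This proves \eqref{eq:count}.

Summing \eqref{eq:count} and using \eqref{eq:surplus} with $W<0.025n$, we get
\[
 |P|+(n-|A|)\le1.89n+2(0.012+0.025)n<2n.\qedhere
\]
\end{proof}

\begin{lemma}[A long run gives a gain]\label{lem:long}
If \cref{alg:delay} returns weights $w$, then $\Psi(w)\ge\Psi(v)+10^{-5}$.
\end{lemma}
\begin{proof}
One iteration adds at most $\kappa\,p^w(R_N)\le\kappa(2n+W)$ to $W$. So at termination, $0.025n\le W\le0.02501n$. We bound the two terms in \cref{lem:raise}(a) separately.

\paragraph{The gain from higher prices.}
Consider a chore $j$ that was initially active. Let $\hat p_j$ be its price at retirement, or its final price if it was not retired. With $Y=1.1(1+\kappa)$, we have
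\[
 p_j<1,\qquad p_j\le\hat p_j\le\min\{Y,p^w_j\},\qquad\sum_j(\hat p_j-p_j)=W.
\]
Since $f$ is concave, for every $\rho\le1$,
\[
 f(\rho p^w_j)-f(\rho p_j)\ge\rho\big(f(\hat p_j)-f(p_j)\big)\ge\rho\,\frac{\ln Y}{Y-1}(\hat p_j-p_j)\ge0.953\,\rho\,(\hat p_j-p_j).
\]
For all other chores, $f(\rho p^w_j)\ge f(\rho p_j)$.

There are at most $n$ large chores, so the remaining chores have total price $Q\ge(e-1)n$. Hence $\sum_jg(\rho,p_j)\ge Q\,h(\rho)$. The minimum in \cref{lem:raise}(a) is therefore at least
\begin{equation}\label{eq:gain}
 \min_{\rho>0}\{Q\,h(\rho)+0.953\,\rho W\}=Q\ln\Big(1+\frac{0.953W}{Q}\Big)\ge0.953W-0.455\,\frac{W^2}{n},
\end{equation}
where we used $\ln(1+y)\ge y-y^2/2$ for $y\ge0$.

\paragraph{The cost of higher weights.}
Each raise of one agent adds at most $2\kappa$ to $e\sum_i\ln(w_i/v_i)$. Since $0.91\,r(x)>2$, we have
\[
 2\le0.91\,r(\ell)+2.68(x-\ell)\qquad(1\le\ell\le x).
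\]
By \cref{lem:invariants}(c), the terms $0.91\,\kappa\,r(\ell)$ sum to at most $0.91W$ over all raises.

We charge the terms $2.68\,\kappa(x-\ell)$ to the surpluses. Fix an agent $i$ who was raised, and let $1+y$ be her delay just before her last raise. Her delay grows by at least $\kappa$ with each raise, unless it reaches $x$. So her terms sum to at most
\[
 2.68\Big(\kappa(x-1)+\int_1^{1+y}(x-\ell)\,d\ell\Big)\le10^{-6}+0.3283\,y-1.34\,y^2.
\]
By \cref{lem:invariants}(c), $s_i\ge r(1+y)-1.15=0.6898+2.9398\,y$. Subtracting the previous bound from $0.02\,s_i$ leaves at least
\[
 1.34\,y^2-0.2696\,y+0.01379.
\]
This is positive, because $0.2696^2<0.0727<0.0739<4\cdot1.34\cdot0.01379$. Hence the terms of agent $i$ sum to at most $0.02\,s_i$. All surpluses are nonnegative, so \eqref{eq:surplus} yields
\begin{equation}\label{eq:cost}
 e\sum_{i\in N}\ln\frac{w_i}{v_i}\le0.91W+0.02(E+W).
\end{equation}

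Combining \eqref{eq:gain} and \eqref{eq:cost},
\[
\begin{aligned}
 \Psi(w)-\Psi(v)&\ge0.023W-0.455\,\frac{W^2}{n}-0.02E\\
 &\ge(5.75-2.85-2.40)\cdot10^{-4}\,n>10^{-5}.
\end{aligned}
\]
\end{proof}

\subsection{The Approximation Guarantee and Running Time}

\begin{proof}[\bf Proof of \cref{thm:round}]
\Cref{lem:full,lem:cut,lem:early,lem:long} cover all possible outputs. A round makes two calls to \Pull\ and $O(n)$ calls to \Push. All remaining steps use polynomially many rational operations and comparisons.
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:main}]
If $m\le n$, give the chores to distinct agents. If $n<m\le2n$, take unit weights, the threshold $t=1$, the pool $P=M$, and empty residual bundles. Then $D=A=N$, so this is a seed and \cref{thm:complete} applies.

If $m>2n$, start from unit weights. Repeatedly normalize the weights and run \cref{alg:round} until it returns a seed. By \cref{lem:range} and \cref{thm:round}, this takes $O(m+n\log K)$ rounds. \Cref{thm:complete} then gives a $\lambda$-EFX allocation.

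It remains to bound the encoding lengths. We store the weights without normalization, and recompute the normalizing factor at the start of each round. Every stored weight is a product of powers of $1/\theta$ and $1+\kappa$, and each round increases the exponents by $O(n)$. So all weights, normalizing factors and prices have polynomial encoding length. The algorithm never evaluates $\Psi$ or any logarithm.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We have shown that additive chores admit a polynomial-time EFX approximation with a constant factor below three. The proof combines a completion procedure that tolerates surplus chores with a local search that measures envy using delayed weights.

The main question is still open: can a $2$-EFX, or even a $(2+\eps)$-EFX, allocation be computed in polynomial time? We have not optimized our constants, and the constant in the running time is very large. The gains in \cref{lem:cut,lem:long} are of second order, so we do not expect tuning alone to come near $2$. It would also be interesting to know whether \cref{thm:complete} extends to pools of arbitrary size.

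\paragraph{Statement of AI Use.}
This paper, including its proofs, was produced by an AI system. The proofs have not been machine-checked.

\appendix
\section{The Reallocation Procedures}\label{app:routines}

\begin{proof}[\bf Proof of \cref{lem:pull}]
Start with $X=X^0$, and call agent $i$ \textit{needy} if $q(X_i)<\tau$. Draw an arc $i\to i'$ if $X_{i'}$ contains a chore admissible for $i$. The \textit{level} of an agent is her distance from the set of needy agents, or $\infty$ if she is unreachable.

Repeat the following move while possible, recomputing the levels each time. Find agents $i$ and $i'$ at finite levels $k$ and $k+1$, and a chore $j\in X_{i'}$ that is admissible for $i$ and satisfies $q(X_{i'}\setminus\{j\})\ge\tau$. Move $j$ to $i$. When no move is possible, let $C$ be the set of agents of finite level.

A donor keeps capped price at least $\tau$, and every needy agent lies in $C$. This gives (a). An agent in $C$ who is not needy holds a chore admissible for an agent on the previous level. Since this chore cannot be moved, it serves as $b_i$ in (b). No arc leaves $C$, which is (c).

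To bound the number of moves, note that a move creates no needy agent. Every new arc enters $i$ and comes from an agent for whom $j$ is admissible. Before the move, such an agent was $i'$ or had an arc to $i'$, so her level was at least $k$. Hence no level decreases. The same observation shows that $j$ cannot leave $i$ until the level of $i$ has increased. Levels increase at most $n^2$ times in total, so there are at most $m(n^2+1)$ moves.
\end{proof}

\begin{proof}[\bf Proof of \cref{lem:push}]
Give every agent the label $0$. While some agent $i$ is overloaded and all labels are below $n$, do the following. Look for a chore $j\in R_i$ that is not tight for $i$, or is tight for an agent with a smaller label than $i$. If one exists, move it to an agent of minimum label among those for whom it is tight. Such an agent exists, since $j$ is tight for any agent attaining its price. If no such chore exists, increase the label of $i$ by one.

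After a chore moves, it cannot move again until its holder's label increases. There are at most $n^2$ label increases, and hence at most $m(n^2+1)$ moves.

The procedure maintains the following invariant. If agent $i$ has label $k\ge1$, then every chore in $R_i$ is tight for $i$, and is tight only for agents with label at least $k-1$. This holds right after her label increases, and it holds for each chore she receives. It is preserved because labels never decrease.

Suppose the procedure stops because some label reaches $n$. Then some value $k\in\{0,\ldots,n-1\}$ is not the label of any agent. Let $S$ be the set of agents with label greater than $k$. It is nonempty, and the invariant gives (a).

Each $i\in S$ was overloaded when she received label $1$. Since then she has held only tight chores, each of cost at most $(1+\kappa)y$, and has given one away only while overloaded. Hence $w_id_i(R_i)>U_i-(1+\kappa)y$. As $w_id_i(R_i)\le(1+\kappa)p^w(R_i)$, this proves (b).
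\end{proof}

\end{document}
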